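# Boundary-Induced Stripes with a Diffusing Activator: Wavelength Selection by Front Arrest

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conversion of a uniform oscillation into stripes by a fixed boundary is proved for the gene-regulation model of Kohsokabe and Kaneko, with both chemicals diffusing. For steep regulation and a small ratio $D_Y/D_X$ of activator to inhibitor diffusion, one stripe is laid down per period, with wavelength
$$\lambda=2\sqrt{D_X}\left[\ln\frac{2D_X}{(\ln2)^2D_Y}+o(1)\right].$$
This length is independent of the period, in contrast to the proportionality proposed earlier. Each stripe edge is a trigger wave stopped by the inhibitor produced behind it. Unless the last edge falls in a critical window of bounded width, the stripes persist for all time and become equally spaced. For $D_Y\ge D_X$, no stationary periodic pattern exists at any steepness.

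**Simulations have shown that clamping one end of an oscillating medium can turn the whole medium into stripes. It is natural to expect that a slower clock makes wider stripes. We follow the process analytically from the uniform initial state to arbitrarily late times, and find a regime in which the clock decides only when a stripe appears. Its width is set by a race between a wave of activator and the diffusing inhibitor.**

## I. Introduction

In Turing's theory [1], a pattern grows out of a uniform steady state, and linear analysis estimates its wavelength. Vertebrate segmentation instead starts from an oscillation. The clock-and-wavefront model [2] freezes the oscillation with an external signal, so the segment length is proportional to the period. Meinhardt [3] and Cotterell *et al.* [4] proposed models in which diffusion does the freezing. Activator diffusion in such a model was studied numerically in Ref. [5].

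Kohsokabe and Kaneko [6] found that a fixed boundary is enough to start the conversion. They then let both chemicals diffuse and observed four phases, with stationary stripes at small $D_Y/D_X$ [7]. They described the stripes by a spatial map and argued that $\lambda\propto\sqrt{D_X}\,T$, where $T$ is the period. These conclusions rest on simulations and heuristic arguments.

Fronts between stripes and oscillations are also known from other simulations [8] and from experiments [9]. Mathematical work on boundaries has described which wavenumbers they admit and select in an existing striped phase [10,11]. Pennington and Lubensky [12] analyzed a lattice model in which the inhibitor tail of one pattern element positions the next. To our knowledge, no published work proves the conversion observed in Ref. [7] or derives its wavelength.

Here we do both in a specified parameter range. The model is given in §II and the results in §III. A single front is studied in §IV, the birth of fronts in §V, and their long-time motion in §VI. The scope of the results is discussed in §VII.

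## II. Reaction-Diffusion Model

We study model A of Ref. [7], with inhibitor $X$ and activator $Y$. Length is measured in units of $\sqrt{D_X}$, and $\delta=D_Y/D_X$. With $\sigma(z)=1/(1+e^{-\beta z})$,
$$
\begin{aligned}
X_t&=X_{xx}-X+a, & a&=\sigma(Y-\tfrac12),\\
Y_t&=\delta Y_{xx}-Y+b, & b&=\sigma(Y-X),
\end{aligned}\tag{1}
$$
on $0<x<L$. As in Ref. [7], $X=Y=0$ at $t=0$ and at $x=0$, and the end $x=L$ has a Neumann condition. If both ends were Neumann, the solution would stay uniform and approach a limit cycle, whose period we call $T$.

We work in the range
$$\delta\to0,\qquad \beta\ge\delta^{-10},\qquad 200\ln\beta\le L\le\delta^{-1/100}.\tag{2}$$
All error terms are uniform in $\beta$, $L$ and the stripe index. Put
$$\varepsilon=\delta^{1/2},\quad v=\delta^{1/4},\quad w=\delta^{1/5},\quad \Lambda=\ln\frac1\delta,\quad \eta=\frac{2\ln\beta}{\beta},\quad H=\ln\frac1\eta .$$
Then $\eta\le\delta^9$ and $9\Lambda\le H\le L/200$. We shall see that $T=2H+O(1)$.

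## III. Pattern Selected by the Boundary

Define
$$\ell=\ln\frac{2}{\delta(\ln2)^2}=\Lambda+1.426\ldots\tag{3}$$

**Theorem 1.** *There is an absolute constant $C_0$ for which the following holds in the range (2).*

*(a) There are times $0=t_0<\dots<t_N$ and positions $\ln2=\xi_0<\dots<\xi_N$, where $N$ is the first index with $L-\xi_N<H+C_0$, such that*
$$t_{n+1}-t_n=T/2+O(1),\qquad \xi_{n+1}-\xi_n=\ell+o(1).$$
*For $t_n+\Lambda\le t\le t_N+\Lambda$, on the interval $(\xi_{n-1}+o(1),\,\xi_n-o(1))$, we have $Y=1-o(1)$ if $n$ is odd and $Y=o(1)$ if $n$ is even.*

*(b) If $L-\xi_N\le H-C_0$, no stripe is created or destroyed afterwards. For every $t\ge\delta^{-2}$, the function $Y-X$ has exactly $N$ zeros in $[2w,L]$, located at*
$$\ln2+j\ell_*+O(\delta^{1/50}),\qquad j=1,\dots,N,$$
*where*
$$\ell_*=\frac{L-\ln2}{N+1/2}=\ell+o(1)+O(\ell T/L).$$
*Outside $o(1)$-neighborhoods of these points, $Y$ is alternately $1-o(1)$ and $o(1)$.*

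*(c) If $L\le\Lambda^2$ and $(L-T/2)/\ell$ stays a fixed distance from the integers, the hypothesis of (b) holds, and $N=\lceil (L-T/2)/\ell\,\rceil$.*

The wavelength laid down is thus $2\ell\sqrt{D_X}$. Within (2), the period varies by an unbounded factor while $\ell$ stays the same.

Intuitively, the mechanism is as follows. The last front, at $\xi$, leaves an inhibitor tail $X\approx\frac12e^{-(x-\xi)}$. Half a period later the distant medium ignites, and a trigger wave runs back toward $\xi$. Its speed is $\sqrt{\delta/X}$, the small-threshold limit of McKean's formula [13], so it reaches $x$ after a time
$$\tau(x)=\sqrt{2/\delta}\;e^{-(x-\xi)/2}.\tag{4}$$
Behind the wave, $Y$ needs a time $\ln2$ to reach $1/2$. Inhibitor is then produced, and it stops the wave almost at once. The equation $\tau(\xi+\ell)=\ln2$ gives (3).

The opposite end of the phase diagram is settled by a short argument.

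**Theorem 2.** *If $\delta\ge1$, then for every $\beta>0$ the only spatially periodic stationary solution of the equations (1) is $X=Y=1/2$.*

*Proof.* Put $U=2X-1$, $V=2Y-1$, $B=V-U$ and $\Gamma(z)=\tanh(\beta z/4)$. Then $U-U''=\Gamma(V)$ and $V-\delta V''=\Gamma(B)$. Multiply these by $V$ and $U$ respectively, integrate over a period, and subtract:
$$(\delta-1)\int U'V'=\int\big[V\Gamma(B)-B\Gamma(B)-V\Gamma(V)\big].$$
Since $|V\Gamma(B)|\le\max\{V\Gamma(V),B\Gamma(B)\}$, the right side is negative unless $V=B=0$.

Let $G$ be the periodic Green function of $1-\partial_x^2$. It is positive and symmetric, with integral one. Hence
$$\int U'V'=\int V(\Gamma(V)-U)=\tfrac12\iint G(x-y)\,[V(x)-V(y)]\,[\Gamma(V(x))-\Gamma(V(y))]\ge0 .$$
For $\delta\ge1$ this forces $V=B=0$. ∎

## IV. A Single Front

We keep the notation $U,V$ and put $W=Y-X$. A point $(x,t)$ is *on* if $W\ge\eta$ and *off* if $W\le-\eta$. There $b$ is within $\beta^{-2}$ of $1$ or $0$. Similarly $a\le\beta^{-2}$ when $Y\le\frac12-\eta$, and we then call $a$ *negligible*. The *flip* $(X,Y,a,b)\mapsto(1-X,1-Y,1-a,1-b)$ preserves the equations and exchanges on and off.

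Extend the original $a,b$ by zero to $t<0$, oddly across $x=0$, and evenly across $x=L$. With $Z$ a standard normal variable, Duhamel's formula reads
$$Y(x,t)=\int_0^\infty e^{-s}\,\mathbb E\,b(x+\sqrt{2\delta s}\,Z,\,t-s)\,ds .\tag{5}$$
The same formula holds for $X$, with $(a,1)$ in place of $(b,\delta)$, and both survive the flip. They give $|X_x|\le C$ and $|Y_x|\le C/\varepsilon$. Values of $b$ farther than $v$ from $x$ contribute only $O(e^{-v/\varepsilon})=O(\beta^{-2})$ to $Y$.

The contribution of a region that approaches at speed $1/k$ is estimated by
$$\int_0^\infty\mathbb P\big(k\sqrt{2\delta s}\,Z>s\big)\,ds=\mathbb E[2\delta k^2Z^2;\,Z>0]=\delta k^2 .\tag{6}$$

We often argue by *first contact*: at the first time a claimed inequality could fail, we insert its validity at earlier times into (5) and obtain a strict inequality.

Consider an interval whose left end is off and whose right end is on. It contains a *sharp front* if $W_x>\delta^2$ wherever $|W|\le\eta$. Then $W$ has a single zero $p(t)$, and every point farther than $\eta/\delta^2\le\delta^7$ from it is on or off.

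Suppose that for the last $H-O(1)$ time units the neighborhood of $x$ was first off (we then set $p=+\infty$) and afterwards governed by a sharp front. With $\Phi$ the normal distribution function,
$$Y=\hat Y+O(\delta^5),\quad Y_x=\hat Y_x+O(\delta^5),\qquad 
\hat Y=\int_0^\infty e^{-s}\,\Phi\Big(\frac{x-p(t-s)}{\sqrt{2\delta s}}\Big)ds.\tag{7}$$
Indeed, the strip around $p$ contributes $O(\delta^7/\varepsilon)$ to $Y$ and $O(\delta^6\Lambda)$ to $Y_x$, and the remote past contributes $O(\eta/\varepsilon)$. Such representations by a threshold curve go back to McKean and Terman [14,15].

Each verification of sharpness below gives $W_x>2\delta^2$ wherever $|W|\le2\eta$, so sharpness continues by continuity.

Let
$$\Psi(y)=\operatorname{sgn}(y)(1-e^{-|y|})=\int_0^\infty e^{-s}\operatorname{erf}\frac{y}{2\sqrt s}\,ds,$$
and fix a small absolute constant $\alpha$. A sharp front obeying (7) is *settled* at time $t_*$ if it has moved by $O(\varepsilon)$ in the preceding unit of time and, at $t_*$,
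$$|V(p+y)-\Psi(y/\varepsilon)|\le\alpha\quad(|y|\le\tfrac54),\qquad |U(p+y)-\Psi(y)|\le\alpha\quad(|y|\le\tfrac\Lambda2).$$

For a settled front put $P=p/\varepsilon$, extended by the constant $P(t_*)$ to $t<t_*$. Define
$$F(t)=\alpha e^{-(t-t_*)/8}+\delta\Lambda,\qquad \Omega(t)=\sup_{s\ge0}e^{-s/4}|P(t)-P(t-s)|.$$

**Lemma.** *As long as $a$ and $b$ are within $\beta^{-2}$ of $\mathbf 1_{x>p(t)}$ for $1\le|x-p(t)|\le\Lambda$, a settled front stays sharp in $|x-p|\le1$, and $\Omega\le200F$. Moreover, with absolute constants,*
$$V(p+y)=\Psi(y/\varepsilon)+O(F),\qquad U(p+y)=\Psi(y)+O(F)\qquad(|y|\le1).$$

*Proof.* Assume sharpness and $\Omega\le200F$ up to time $t$. Let $\hat V$ be $2\hat Y-1$, computed with the constant extension of $P$. Then
$$|V-\hat V|\le\alpha e^{-(t-t_*)}+O(\delta^5)\le2F,\qquad \hat V(p+y)=\Psi(y/\varepsilon)+O(\Omega).$$
This gives the formula for $V$. It also shows that $a$ is within $\beta^{-2}$ of the step outside $|y|\le C\varepsilon F$.

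Compare $U$ with $\Psi(y)$, the field of a step fixed at $p(t)$. There are three errors:

- the data at $t_*$ contribute at most $(\alpha+o(1))e^{-(t-t_*)/8}$;
- the displacement and width of the step contribute $O(\varepsilon F)$;
- sources beyond distance $\Lambda$ contribute $O(\delta)$.

Hence $|U(p+y)-\Psi(y)|\le2F$. Since $U=V$ at $p$, we get $|\hat V(p,t)|\le4F$.

Let $K$ be convolution in time with the probability density $e^{-s}/\sqrt{\pi s}$. The bound $|\operatorname{erf}(z/2)-z/\sqrt\pi|\le C\min(|z|,|z|^3)$ gives
$$f:=P-KP=\hat V(p,t)+O(\Omega^2),$$
so $|f|\le5F$ for small $\alpha$. The kernel of $K^2$ is $e^{-s}$. Therefore $M=K^2P$ satisfies
$$\dot M=P-M=f+Kf.\tag{8}$$
Since $F(t-s)\le e^{s/8}F(t)$, the right side is at most $11F$ in absolute value. This yields $\Omega\le99F$, which improves the assumption.

Finally, by the two profile formulas, $|W|\le2\eta$ forces $|y|\le\varepsilon$. There the range $\frac12\le s\le1$ in (7) gives $Y_x\ge c/\varepsilon\gg|X_x|$, so the front stays sharp. ∎

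## V. From Oscillation to Stripes: Explanation by Front Arrest

We prove Theorem 1(a) by induction on the fronts. Write $\xi=\xi_n$, count time from $t_n$, and flip so that the right side of front $n$ is off. The induction hypothesis is the following.

> **(A)** The front settles at $\xi$ at a time $t_*\ge3$ bounded by an absolute constant. The region $x\ge\xi+\frac12$ is off for $1\le t\le t_*$. At time $t_*$, we have $Y\le1.6e^{-t_*}$ for $x\ge\xi+0.9$, and $X\ge1.9e^{-t_*}$ for $x\ge\xi$.

In this section the total elapsed time is at most $\delta^{-1/10}$. By the Lemma, settled fronts move by $o(1)$, and $X\ge1/3$ at each $\xi_j$ in either orientation. The hypothesis of the Lemma and the statements below are maintained together by first contact.

A completed plateau $(\xi_{j-1},\xi_j)$, flipped to be off, stays off. Indeed, $X\ge\frac13e^{-(x-\xi_{j-1})}\ge c\delta$ holds at its completion by (11) below, and the maximum principle preserves this. By (5), $Y=O(\eta)$ at distance at least $3/4$ from its ends.

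### A. Waiting

While the region $x\ge p(t)+1$ stays off, $Y\le1.6e^{-t}+O(\beta^{-2})$ there. Both $1.9e^{-t}$ and $\frac13(e^{-(x-\xi)}-e^{t_*-t})$ are subsolutions for $X$ on $[\xi,L]$. A convex combination of them gives
$$X-Y\ge c\,(e^{-t}+e^{-(x-\xi)})-O(\beta^{-2}).\tag{9}$$
The region therefore stays off until a time $t_-=H-O(1)$. If $L-\xi\le H-C_0$ with $C_0$ large, it stays off throughout the time considered here.

From now on let $L-\xi\ge H+C_0$. While $a$ is negligible to the right of the front, comparison gives
$$X\le C(e^{-t}+e^{-(x-\xi)})+\beta^{-2}.\tag{10}$$
For $t\ge\Lambda$ the Lemma gives $X=\frac12+o(1)$ at the front. Comparison from time $\Lambda$ then yields
$$X=(\tfrac12+o(1))\,e^{-(x-\xi)}+O(\delta^8)\qquad(x\ge\xi,\ t\ge t_--1).\tag{11}$$
The lower bound in (11) holds whatever $a$ is. While $a$ is negligible, interior estimates give the same formula for $-X_x$ on $x\ge\xi+\frac34$, $t\ge t_-$.

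Let $x_1=\xi+3\Lambda$. During the same times,
$$Y_x\ge-\delta^7\qquad\text{on }[\xi+1,\,x_1+5].\tag{12}$$
To see this we use Alexandrov reflection. For $z$ in this interval and $\xi+\frac34\le x\le z$, put
$$Q(x,t)=Y(x,t)-Y(2z-x,t)-2\delta^7(z-x).$$
At $t_-$ we have $Y_x=O(\eta/\varepsilon)$, so $Q\le0$. Also $Q=0$ at $z$, and $Q<0$ at the left end, where $Y=O(\eta)$. By (11), $X_x\le-\delta^7$ between $x$ and $2z-x$, so $W(x)-W(2z-x)\le Q$. Thus
$$Q_t-\delta Q_{xx}+Q\le\tfrac\beta4Q_+ .$$
Hence $Q\le0$, and (12) follows on letting $x\to z$.

### B. Ignition

Define $t_{n+1}$ as the first moment after $t_-$ at which either $W=-\eta$ somewhere in $[\xi+1,x_1]$, or $Y=\varepsilon$ somewhere in $[x_1,L]$.

This happens by time $H+O(1)$. Otherwise (10) gives $X\le\eta/100$ on $[L-2,L]$, provided $C_0$ is large. Then $b\ge\frac12\beta^{-1/50}\gg\eta$ there. Within one time unit $[L-1,L]$ is on, and within another $Y(L)$ exceeds $\varepsilon$. Hence $t_{n+1}-t_n=H+O(1)$.

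Now count time from $t_{n+1}$. On $x\ge\xi+1$ we have $Y\le1-e^{-t}+o(1)$. So $a$ stays negligible, and (11) and (12) stay valid, until time $\ln2-o(1)$. Since $a\le1$, it follows that for bounded times
$$X\le(1-2e^{-t})_++o(1)\qquad(x\ge\xi+\Lambda/4).\tag{13}$$

There is a *seed*: a point $x_0\ge x_1$ and a time $t_s\in[0,2\varepsilon]$ with $Y(x_0,t_s)\ge\varepsilon$. This is immediate in the second alternative above. In the first, $Y\ge\delta^3/3$ at the contact point. By (12), $Y\ge\delta^3/4$ on $[x_1+3,x_1+5]$, where $X<\delta^3/30$. The middle half of that interval then stays on up to time $2\varepsilon$, and $Y(x_1+4,2\varepsilon)\ge\varepsilon$.

### C. The trigger wave

The function $\tau$ of (4) is convex and decreasing, with $\delta\tau'^2=\frac12e^{-(x-\xi)}$. Let $\kappa>0$ be small and fixed.

*The wave is not early.* Put $\tau_-=(1-\kappa)\tau-\kappa$. We claim that the region $x\ge\xi+1$, $0\le t\le\min(\tau_-(x),1)$ is off. At a first contact, bound $\tau_-$ below by its tangent and use (5) and (6):
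$$Y\le\delta\tau_-'^2+O(\eta)=\tfrac12(1-\kappa)^2e^{-(x-\xi)}+O(\eta).$$
In this region $e^{-(x-\xi)}\ge\kappa^2\delta/2$, so (11) gives $Y<X-\eta$.

*The wave is not late.* Put
$$k=(1+\kappa)|\tau'|+\varepsilon,\qquad \tau_+(x)=t_s+\Big|\int_{x_0}^xk\,\Big|\le(1+\kappa)\tau(x)+o(1).$$
We claim that the region $\tau_+(x)\le t\le\ln2-\kappa$ is on. If $t\le t_s+\delta^{7/4}$, then $|x-x_0|\le\delta^{5/4}$, and the gradient bound gives $Y\ge\varepsilon/2\gg X$.

At a later first contact, keep in (5) only the displacements toward $x_0$ with $|Z|\le\Lambda$ and $s\le2(1-\kappa)\delta k(x)^2Z^2$. These sample points of the claimed region. If the displacement does not pass $x_0$, this is because $k$ changes by a factor $1+o(1)$. If it does, then $k\le2\varepsilon$, and both $s$ and $\tau_+-t_s$ at the sampled point are $O(\delta^2\Lambda^2)\ll\delta^{7/4}$. As in (6),
$$Y\ge(1-\kappa-o(1))\,\delta k^2\ge(1-\kappa-o(1))\big[\tfrac12(1+\kappa)^2e^{-(x-\xi)}+\delta^2\big]>X+\eta .$$

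Since $\kappa$ is arbitrary, the wave arrives at time $\tau(x)+o(1)$ at all $x\ge\xi'+o(1)$, where
$$\xi'=\xi+\ell,\qquad\tau(x)=(\ln2)\,e^{-(x-\xi')/2}.$$

### D. Arrest

Fix a small $\kappa$ and any finite horizon $S$.

The region $x\ge\xi'+\kappa+vt$, $\tau(x)+o(1)\le t\le S$ is on. This is already known for $t\le\ln2-\kappa/4$. At a later first contact, (6) with $k=1/v$ gives $Y\ge1-e^{\tau(x)-t}-o(1)$. Since $\tau(x)\le\ln2-\kappa/3$, this exceeds (13) by a positive constant.

Consequently $a\ge1-\beta^{-2}$ for $t\ge\ln2+\kappa/2$ on a unit interval at a bounded distance from $\xi'$. Hence $X\ge c(\kappa)>0$ on $[\xi'-1,\xi'+2]$ for $\ln2+\kappa\le t\le S$.

It follows that the region $\xi+1\le x\le\xi'-5\kappa-vt$ is off up to time $S$. For $t\le\ln2+\kappa$ this was shown in part C. Later, (6) gives $Y\le\varepsilon+O(\eta)\ll c(\kappa)$, which excludes contact for $x\ge\xi'-1$. For smaller $x$, we have $Y=O(\eta)$ and $X\ge c\delta$.

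Thus, uniformly for bounded times,
$$Y=\begin{cases}o(1),&\xi+1\le x\le\xi'-o(1),\\ (1-e^{\tau(x)-t})_++o(1),&x\ge\xi'+o(1).\end{cases}\tag{14}$$
So $a$ converges to the indicator of $\{x>\xi',\ t>\tau(x)+\ln2\}$. Duhamel's formula gives
$$X(\xi',t)\le\tfrac12(1-2e^{-t})_++o(1),\qquad U(\xi'+y,t)=\Psi(y)+O(e^{-t})+o(1)\tag{15}$$
for $|y|\le\Lambda/2+1$.

### E. The arrested wave is a single front

We must still exclude several fronts inside the $o(1)$-neighborhood of $\xi'$. Let $J=[\xi'-1,\xi'+2]$. For $\frac13\le t\le\frac12$, (11) and (12) give $W_x\ge c\delta$ on $J$. So $J$ contains a sharp front $p(t)$, which passes $\xi'+1$ during this time. With $p=+\infty$ for $t<\frac13$, formula (7) holds for $|x-\xi'|\le1.3$ as long as sharpness persists. For $t\ge\frac12$, (13) and (14) give $W\ge c$ on $x\ge\xi'+1$.

Fix a small absolute $s_0$, and put $\theta_1=\ln2+s_0/4$ and $\theta_2=\ln2+s_0$.

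*Times up to $\theta_2$.* By (14), $Y\le\frac12-c$ on $[\xi'-2,\xi'+3]$. There $a$ and its Hölder norm are exponentially small in $\beta$, and $X\le s_0+o(1)$. Interior Schauder estimates give $|X_t|+|X_{xx}|\le Cs_0$ near $J$. Positivity of $X$ then implies $|X_x|\le X/\rho+Cs_0\rho$ for small $\rho$. Taking $\rho=\varepsilon/\sqrt{s_0}$ and using $X\ge c\delta$, we obtain on $J$
$$X_t+X\le\tfrac14,\qquad |X_x|\le C\sqrt{s_0}\,X/\varepsilon.\tag{16}$$

Let $\underline p(t)$ be the running minimum of $p$, and let $\omega=\delta^2$. From the first time $p=\xi'+1$, we prove by first contact that the front is sharp and that $p\le\underline p+\omega$. We use the inequality $\Phi'\ge c\Phi$ on $(-\infty,1]$.

Suppose $\underline p(t)+\omega\le x\le\xi'+1+\omega$. Let $t-h$ be the first time at which $p=x-\omega$. Before that time $p\ge x-\omega$, and since then $p\le x$. Split (7) at $s=h$. In the recent part $\Phi\ge\frac12$. In the older part only $s\le1$ contributes, so each argument of $\Phi$ exceeds its nonpositive value at $(x-\omega,t-h)$ by at least $\omega/\sqrt{2\delta}$. Together with (16), this gives
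$$
\begin{aligned}
\hat Y(x,t)&\ge\tfrac12(1-e^{-h})+e^{-h}(1+c\,\omega/\varepsilon)\,\hat Y(x-\omega,t-h),\\
X(x,t)&\le\tfrac14(1-e^{-h})+e^{-h}(1+C\sqrt{s_0}\,\omega/\varepsilon)\,X(x-\omega,t-h).
\end{aligned}
$$
At $(x-\omega,t-h)$ we have $\hat Y=X+O(\delta^5)$ and $X\ge c\delta$. For small $s_0$, therefore, $W(x,t)\ge c\delta^{5/2}>2\eta$.

Suppose instead that $x\le\underline p(t)+\omega$ and $|W|\le2\eta$. For $s\ge\delta^3$ the argument of $\Phi$ is at most $1$. So $\hat Y_x\ge(c/\varepsilon)(\hat Y-\delta^3)$, and (16) gives $W_x\ge c'X/\varepsilon>2\delta^2$. Both claims follow.

*Times up to $S$.* There is a constant $A$, independent of $S$, such that for $\theta_1\le t\le S$ every $x\in J$ with $|W|\le2\eta$ satisfies
$$|x-p(\theta_1)|<A\varepsilon(1+t-\theta_1).\tag{17}$$
We again argue by first contact.

To the left of this range, $p(t-s)-x\ge\frac12A\varepsilon\min(s,1)$. So $\hat Y$ is arbitrarily small for large $A$, whereas $X\ge c(s_0)$.

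To the right, the previous argument covers $t\le\theta_2$. For later times, $x-p(t-s)\ge A\varepsilon s$ when $s\le t-\theta_1$. By (6) and (15),
$$\hat Y(x,t)-X(\xi',t)\ge\tfrac12-e^{-s_0}\big(e^{s_0/4}-\tfrac12\big)-A^{-2}-o(1).$$
This is a positive constant for small $s_0$ and large $A$. Since $|X_x|\le C$, it covers a fixed neighborhood of $\xi'$. Points farther right are covered by (13) and (14). This proves (17).

For $t\ge\theta_2$ and $x$ in the range (17), the part $s_0/2\le s\le3s_0/4$ of (7) gives $Y_x\ge c(S)/\varepsilon$. So the front stays sharp.

### F. Settling

Choose $R$ large, $\kappa$ small, and then $S$ with $\kappa S>A(1+R)+\kappa R$. Let $t_*$ maximize
$$|p(t)-p(\theta_1)|/\varepsilon+\kappa t$$
on $[\theta_1,S]$. By (17), $t_*>R$.

Put $\Delta(s)=[p(t_*)-p(t_*-s)]/\varepsilon$. By maximality, for one choice of sign, $\pm\Delta(s)\ge-\kappa s$ for all $s\le t_*-\theta_1$. Since $U=V$ at the front, (7) and (15) give
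$$\int_0^\infty e^{-s}\operatorname{erf}\frac{\Delta(s)}{2\sqrt s}\,ds=O(e^{-R})+o(1).$$
The part of this integral with one sign is $O(\kappa+e^{-R})$. Hence the integral of the absolute value is $O(\kappa+e^{-R})+o(1)$.

Now use $|\operatorname{erf}(z+d)-\operatorname{erf}z|\le2|\operatorname{erf}d|$ in (7). For suitable absolute $R$ and $\kappa$, this gives the condition on $V$ in the definition of a settled front. The condition on $U$ follows from (15).

We set $\xi_{n+1}=p(t_*)=\xi+\ell+o(1)$. After a flip, (13) and (14) give the inequalities in (A), because $e^{\tau(\xi'+0.9)}<1.56$. The step uses only (A) and the Lemma, so its errors are uniform in $n$.

### G. The first stripe and the period

In the original variables, $Y\le1-e^{-t}$. So $X\le\beta^{-2}$ and $b\ge1/3$ until time $\ln2-o(1)$, and (13) holds everywhere. By (5), the region $x\ge v$ is on from time $\delta$ until $\ln2-o(1)$. The first argument of part D, with $\tau=0$, keeps $x\ge v(2+t)$ on up to $t_*=3$, with $Y=1-e^{-t}+o(1)$.

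Now flip. The subsolution $e^{-x}$ shows that $X\ge e^{-x}$ at all times. For $t\ge3$, the interval $[w,2]$ stays off as long as its right neighborhood does. Indeed, at a first contact (5) gives $Y\le0.56$ on $[w,2w]$ and $Y\le0.06<e^{-2}$ on $[2w,2]$.

While the first plateau stays off, it follows that $X(\ln2,t)=\frac12+O(e^{-t})+o(1)$. The wall therefore supplies everything used above about a settled front, with $\xi_0=\ln2$. This starts the induction.

Without diffusion, the same computation gives $Y=(1+o(1))e^{-t}$ and $X=(2+o(1))e^{-t}$ after each ignition and flip, for $t\ge1$ and until $X-Y$ falls to $\eta$. As in part B, the next ignition comes at time $H+O(1)$. Hence $T=2H+O(1)$.

Finally, $t_N\le L^2\ll\delta^{-1/10}$, so the induction stays within the allowed time. This proves Theorem 1(a). ∎

## VI. Chain of Fronts

Assume $L-\xi_N\le H-C_0$. By (9), the $N$ fronts $p_1,\dots,p_N$ persist until time $\delta^{-1/10}$, having moved by $o(1)$. Put $p_0=\ln2$ and
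$$g_j=p_{j+1}-p_j\quad(0\le j<N),\qquad g_N=2(L-p_N).$$
We continue the solution as long as
$$\Lambda+1\le g_j\le2(H-C_0)+1\qquad\text{for all }j.\tag{18}$$

*The plateaus persist.* Flip a plateau so that it is off, and let $d$ be the distance to the nearest front or to the fixed wall. Over the preceding time $\frac12\delta^{-1/10}$ the fronts moved by $o(1)$. The subsolution used for (9) gives
$$X\ge\tfrac13e^{-d}-O(\beta^{-2})\ge c\,e^{C_0}\eta,$$
while $Y=O(\beta^{-2})$ for $d\ge1$. For large $C_0$ no contact occurs, so the Lemma continues to apply, now with $F\le2\delta\Lambda$.

*The fronts repel.* Orient front $j$ so that its right side is on, and evaluate $U(p_j,t)$ by Duhamel's formula.

- The front's own step contributes $O(\varepsilon F)$.
- Its two neighbors contribute $e^{-g_{j-1}}-e^{-g_j}+O(\delta^2)$. For $j=N$, the right neighbor is the Neumann image.
- More distant fronts contribute $O(\delta^2)$.
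- For $j=1$, the flipped extension of $a$ equals $2$ beyond the wall, up to $O(\beta^{-2})$ and a layer of width $O(w)$. It contributes $2e^{-p_1}+O(w\delta)=e^{-g_0}+O(\delta^{6/5})$.

Thus in (8) we have $f=e^{-g_{j-1}}-e^{-g_j}+O(\delta^{6/5})$. The same holds for $Kf$, since the gaps vary slowly. The averaged positions $m_j=\varepsilon M_j=p_j+O(\varepsilon\delta\Lambda)$ therefore satisfy
$$\dot m_j=2\varepsilon\,(e^{-g_{j-1}}-e^{-g_j})+O(\delta^{17/10}),\tag{19}$$
where the gaps may be computed from the $m_j$. Exponential interaction laws of this type are familiar in other systems [16,17].

*The chain equalizes.* Without its error term, (19) has three properties.

1. The smallest gap does not decrease, and the largest does not increase.
2. The Jacobian has nonnegative off-diagonal entries and nonpositive row sums. Hence the flow does not expand distances in the maximum norm.
3. It is the gradient flow $\dot m=-2\varepsilon\nabla E$ of the convex function $E=\sum_{j<N}e^{-g_j}+\frac12e^{-g_N}$.

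The minimizer $m^*$ of $E$ has all gaps equal to $\ell_*$. Part (a) gives $N(\ell+o(1))=\xi_N-\ln2$. This yields the stated expansion of $\ell_*$ and, with (2), the bounds $\ell-o(1)\le\ell_*\le1.01\Lambda$.

Consider a time window of length $t_w=\delta^{-8/5}$. By property 2, the true $m$ stays within $O(\delta^{1/10})$ of the error-free solution with the same starting point. For the latter, convexity gives, at the end of the window,
$$E-E(m^*)\le\frac{\|m_{\rm start}-m^*\|_2^2}{4\varepsilon t_w}\le L^3\delta^{11/10}\le\delta^{1.07}.$$
With $d_j=g_j-\ell_*$, the left side equals
$$e^{-\ell_*}\sum_j\,(e^{-d_j}-1+d_j),$$
where the last term has weight $\frac12$. Hence $d_j=O(\delta^{0.03})$. At the end of every window, the true positions are therefore within $O(L\delta^{0.03})=O(\delta^{1/50})$ of $m^*$.

In the first window, (18) holds with a margin by property 1. In each later window, property 2 keeps the positions within $O(\delta^{1/50})$ of $m^*$, so (18) again holds with a margin. Thus (18) never fails, and Theorem 1(b) follows.

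If $L\le\Lambda^2$, then $N=O(\Lambda)$ and $\xi_n=n\ell+o(\ell)$. Therefore
$$L-\xi_n-H=\ell\left[\frac{L-T/2}{\ell}-n+o(1)\right],$$
which gives Theorem 1(c). ∎

## VII. Discussion

We have shown that a fixed boundary converts the uniform oscillation of model A into lasting stripes, starting from the initial and boundary data of Ref. [7]. Each period produces two fronts, and hence one stripe. This establishes the one-to-one conversion of phase I in the range (2). Theorem 2 excludes that phase for $D_Y\ge D_X$.

The proposed law $\lambda\propto\sqrt{D_X}\,T$ fails in this range. A longer period moves the point of ignition farther from the last front, but the trigger wave crosses the additional distance in negligible time. The selection is also dynamical. The four-dimensional spatial map of Ref. [7] has Jacobian determinant one, so it has no asymptotically stable periodic orbit that could select a wavelength.

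Theorem 1 is asymptotic. The exponents in (2) were chosen for convenience, and the simulated value $\beta=40$ is not covered. We prove that the fronts stay within $O(\delta^{1/50})$ of fixed positions forever, but not that they converge exactly. The long-time behavior when $|L-\xi_N-H|<C_0$, the higher lockings, and phases II–IV are not treated.

For segmentation, the result shows that making one segment per cycle does not imply that segment length scales with the period. Under front arrest, steeper regulation slows the clock and leaves the segments as wide as before, while reducing the mobility of the activator widens them logarithmically.
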